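# The Monadic Second-Order Transduction Hierarchy for Countable Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumensath and Courcelle showed that classes of finite incidence structures, compared via monadic second-order transductions, form a chain of order type $\omega+3$. They proposed to determine the corresponding hierarchy for countable structures. We prove that it is a well-partial-order with exactly $\aleph_1$ levels and with antichains of every finite size. Every level is characterised by a weighted variant of tree-width, so tree decompositions are the only obstruction to the existence of a transduction. Along the way we obtain a single transduction that computes, in every connected countable graph, a tree decomposition whose width is bounded in terms of the tree-width.

## 1. Introduction

Much of the interest in *monadic second-order logic* (MSO) comes from infinite structures. The infinite binary tree has a decidable MSO-theory [13], and many other decidability results follow from this one by defining one structure inside another. The general form of such a definition is an *MSO-transduction*. One would therefore like to know which structures can be obtained from which others in this way.

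Blumensath and Courcelle [1] answered this question for finite *incidence structures*, in which the tuples of the relations are themselves elements. Write $\mathcal C\sqsubseteq_{\rm in}\mathcal K$ if one transduction produces the incidence structures of all members of $\mathcal C$ from those of members of $\mathcal K$. They proved that this preorder is linear, with levels represented by trees of fixed height, paths, trees, and grids. Each level corresponds to a variant of tree-width. They then raised the problem of describing the hierarchy for infinite structures, and for countable ones in particular. They noted that it is no longer linear, since countable trees and finite grids are incomparable.

In this article we treat that problem for arbitrary classes of countable structures. There are two main results.

- The relation $\sqsubseteq_{\rm in}$ has a description that does not mention logic. Every class $\mathcal W$ of weighted trees gives rise to a notion of bounded width. We have $\mathcal C\sqsubseteq_{\rm in}\mathcal K$ if and only if every such width that is bounded on $\mathcal K$ is bounded on $\mathcal C$. For each $\mathcal K$, a single width suffices.
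- The hierarchy has no infinite descending chain and no infinite antichain. It has antichains of all finite sizes and exactly $\aleph_1$ levels.

The work following [1] that we know of concerns finite structures. For finite graphs in the adjacency representation, and with counting predicates, the hierarchy was determined by Bojańczyk and Ohlmann [4], building on [3, 6]. Bojańczyk and Pilipczuk [5] showed that tree decompositions can be computed by transductions, and Siebertz [17] did the same for clique-width. These two theorems provide one transduction for each bound on the width. On the combinatorial side, Thomas [18] proved that infinite graphs of bounded tree-width are well-quasi-ordered by the minor relation. Our second result concerns a coarser order, but it needs no bound on the tree-width.

The excluded minor theorems used in [1] cannot deal with uncountably many levels, and we proceed differently. We first construct a decomposition of an arbitrary countable graph that is defined by *fixed* formulae. This uniformity is essential, because one graph may contain parts of every finite width. Every large node of the decomposition has many highly connected elements of its own, in which a transduction can store data. A theorem of Kříž [10] on infinite trees with a gap condition then provides enough room to store any structure with a decomposition of the same shape. His theorem is the only deep combinatorial result we use.

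Section 2 fixes notation, and Section 3 collects facts on well-linked sets. The decomposition is constructed in Section 4 and turned into a weighted tree in Section 5. The main theorems are stated in Section 6 and proved in Sections 7 and 8. Section 9 lists some open questions.

## 2. Preliminaries

Structures are nonempty and countable, which includes the finite case. All members of a class have the same finite relational signature. We set $[n]:=\{0,\dots,n-1\}$. Functions $\mathbb N\to\mathbb N$ used as bounds are assumed to be non-decreasing.

The elements of the *incidence structure* $\mathfrak A_{\rm in}$ are the elements of $\mathfrak A$ and the tuples in its relations. Unary predicates record the relations containing a tuple, and a binary relation $\mathrm{in}_i$ joins a tuple to its $i$-th component. A *transduction* guesses a fixed number of sets, the *parameters*, takes a fixed number of copies of its input, and applies an MSO-interpretation. Transductions are closed under composition; see [1] for details. We write $\mathcal C\sqsubseteq_{\rm in}\mathcal K$ if $\mathcal C_{\rm in}\subseteq\tau(\mathcal K_{\rm in})$ for some transduction $\tau$, up to isomorphism. A *level* is an equivalence class of this preorder.

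Trees are rooted and countable, and each vertex has finitely many ancestors. A *tree decomposition* of $\mathfrak A$ is a family $(U_t)_{t\in T}$ of finite sets, the *bags*, such that every element occurs in a nonempty connected set of bags and every tuple of a relation is contained in a bag. The *adhesion set* of an edge $st$ of $T$ is $U_s\cap U_t$.

**Lemma 2.1.** *Every class is equivalent to a class of connected graphs with at least one edge.*

*Proof.* Take the graph on the domain of $\mathfrak A_{\rm in}$ whose edges are the pairs in the relations $\mathrm{in}_i$, and add one vertex adjacent to all others. Each element accounts for a bounded number of edges, so a transduction produces the incidence structure of this graph. In the other direction, parameters restore the labels. ∎

From now on $G=(V,E)$ denotes such a graph. We call a relation between vertices, edges, and sets of these *definable* if it is defined in $G_{\rm in}$ by a formula independent of $G$, using parameters that may depend on $G$. A set of objects is *named* if it has a definable injection into $(V\cup E)\times[m]$, with $m$ independent of $G$. Formulae can quantify over sets of named objects, and parameters can mark them.

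A finite set $A\subseteq V$ is *linked to* $B\subseteq V$ (*in* $X\subseteq E$) if there are $|A|$ disjoint paths from $A$ to $B$ (with edges in $X$). Trivial paths are allowed. This relation is definable: it says that some edge set puts the vertices of $A$ into distinct components, each meeting $B$. A finite set is *well-connected* if any two of its subsets of equal size are linked to each other.

## 3. Well-linked sets and regions

For $X\subseteq E$, let $V(X)$ be the set of ends of edges in $X$, and set
$$\partial X:=V(X)\cap V(E\setminus X),\qquad \lambda(X):=|\partial X|.$$
The function $\lambda$ is symmetric and submodular. We call $X$ *well-linked* if $\lambda(X)$ is finite and every partition $X=P\sqcup Q$ satisfies $\max\{\lambda(P),\lambda(Q)\}\geq\lambda(X)$. This notion, the next two lemmas, and the idea of splitting a set into well-linked parts are familiar from the theory of branch-width; see [8, 14].

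**Lemma 3.1.** *Let $\lambda(X)$ be finite.*

*(a) $X$ is well-linked if and only if any two subsets of $\partial X$ of equal size are linked in $X$.*

*(b) For $Y\subseteq X$, the set $\partial X$ is linked to $V(Y)$ in $X$ if and only if $\lambda(P)\geq\lambda(X)$ whenever $Y\subseteq P\subseteq X$.*

*Proof.* (a) For a partition $X=P\sqcup Q$, set $a:=|\partial X\setminus V(Q)|$, $b:=|\partial X\setminus V(P)|$, and $z:=|(V(P)\cap V(Q))\setminus\partial X|$. Then $\lambda(P)=\lambda(X)-b+z$ and $\lambda(Q)=\lambda(X)-a+z$. Hence $X$ is well-linked if and only if always $z\geq\min\{a,b\}$.

This inequality holds if the smaller of $\partial X\cap V(P)$ and $\partial X\cap V(Q)$ is linked to the other in $X$, since each of the paths meets $V(P)\cap V(Q)$.

Conversely, suppose that $A,B\subseteq\partial X$ have equal size and are not linked in $X$. By Menger's theorem they are separated in $(V(X),X)$ by a set $Z$ with $|Z|<|A|$. Let $P$ consist of the edges with an end in a component of $(V(X),X)-Z$ that meets $A$. Then $z\leq|Z\setminus A|<|A\setminus Z|\leq a$, and similarly $z<b$.

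(b) If $Y\subseteq P\subseteq X$, every path from $\partial X$ to $V(Y)$ meets $\partial P$. Conversely, if $Z$ separates these two sets in $X$, let $P$ consist of the edges of $X$ with no end in a component of $(V(X),X)-Z$ that meets $\partial X$. Then $Y\subseteq P$ and $\partial P\subseteq Z$. ∎

In particular, well-linkedness is definable for sets with finite boundary.

**Lemma 3.2.** *If $Y\subseteq P\sqcup Q$ is well-linked, we can move all of $Y$ to one of the two sides without increasing $\lambda(P)$ or $\lambda(Q)$.*

*Proof.* We may assume that $\lambda(Y\cap P)\geq\lambda(Y)$. Submodularity for $P$ and $Y$ gives $\lambda(P\cup Y)\leq\lambda(P)$. For $E\setminus Q$ and $Y$ it gives $\lambda(Q\setminus Y)\leq\lambda(Q)$. ∎

We next cut $G$ into parts that can be ordered. Fix a *normal* spanning tree of $G$, that is, one in whose order the ends of every edge are comparable. It exists since $G$ is countable, and every connected set of vertices has a least element in it [7, Chapter 8]. The tree is given by parameters.

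Let $V_c$ be the set of descendants of $c$, including $c$. Let $E_c$ be the set of edges with an end in $V_c$, and $N(c)$ the set of neighbours of $V_c$ outside $V_c$. Thus $N(c)$ is a finite set of ancestors of $c$. A *family* is a maximal set of non-root vertices with the same value $N$ of $N(c)$. Its members are siblings. It is *large* if it has more than $|N|$ members, and *small* otherwise.

The proof of the next lemma adapts the distribution of requests in [5].

**Lemma 3.3.** *Every function $\pi$ that assigns a vertex $\pi(c)\in N(c)$ to each member $c$ of a family of size at least two is definable.*

*Proof.* Each such $c$ issues a request, which travels down the tree to a neighbour of $\pi(c)$. A request always has a planned finite route. We process the tree from the root, keeping at most two requests at each vertex. Requests follow their plans, with one exception. If two are about to enter a vertex $d$ that issues its own request, we send the younger one to another member $d'$ of the family of $d$. It can make a new plan there, because $N(d')=N(d)$.

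A redirected request arrives alone and afterwards meets only younger requests. It is therefore never redirected again, and all routes are finite. An older route that meets the route of $c$ passes through $c$, and there is at most one such route. Hence two colours suffice to make routes of equal colour disjoint. For each colour we mark the starting points, the tree edges of the routes, and the edges from their last vertices to the targets. These parameters determine $\pi$. ∎

Choose $\pi$ to be injective on each small family and onto $N$ on each large one. A *top* is the root or a member of a large family. The *territory* of a top $c$ consists of all $d\in V_c$ such that $c$ is the only top on the tree path from $c$ to $d$.

As in [2], we order siblings by their neighbourhoods. Within a small family we break ties by $\pi$. The resulting lexicographic order is a definable linear order on the union of $N(c)$ and the territory of $c$.

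**Definition 3.4.** Let $c$ be a top.

(a) The set $E_c$ is partitioned into *units* of two kinds. The first are the sets $\{e\}$ where the lower end of $e$ lies in the territory. Their *attachments* are the ends of $e$. The second are the *bundles* $\bigcup_dE_d$, where $d$ ranges over a large family whose parent lies in the territory. Their attachments are the vertices of $N(d)$. An *incidence* is a pair consisting of a unit and one of its attachments.

(b) Let $X$ be a union of units of $c$, and let $Z\subseteq V$. Call two units of $X$ adjacent if they share an attachment outside $Z$. The union of a connected component of this relation is a *$Z$-component* of $X$. We call $X$ *connected* if it has exactly one $\partial X$-component. A *region* is a connected well-linked union of units.

Units of $c$ meet only in attachments. They are definably ordered by their kind and their attachments. Every unit is a region; for bundles, route the paths required by Lemma 3.1(a) through distinct sets $V_d$. Incidences are named; for a bundle, use one member $d$ for each value of $\pi(d)$. Finally, $E_c$ is connected and $\partial E_c=N(c)$.

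**Lemma 3.5.** *There is a function $F$, independent of $G$, with the following property. Every union $X$ of units of a top, with $u:=\lambda(X)$ finite, has a partition into at most $F(u)$ regions $Y$ with $\lambda(Y)\leq u$. If $X$ is connected but not well-linked, we can achieve $\lambda(Y)<u$. If $X$ is given as a finite disjoint union of regions, the parts can be chosen as unions of these.*

*Proof.* We first bound the number of $Z$-components for $Z:=\partial X$. At most $2^{u+1}$ of them have all their attachments in $Z$. Any other one has an attachment $x\notin Z$, which lies in the territory, and it contains all edges meeting the component $D$ of $x$ in $G-Z$. It is thus determined by the least vertex $d$ of $D$.

Unless $d$ is the top, it belongs to a small family and its parent lies in $Z$. There are at most $u^2$ such $d$ for which $V_d$ meets $Z$. For the others we have $N(d)\subseteq Z$, so there are at most $u2^u$ of them.

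We now use induction on $u$. Each $Z$-component is connected, has boundary inside $Z$, and cuts none of the given regions. If it is not well-linked, it has a partition $P\sqcup Q$ with $\lambda(P),\lambda(Q)<u$. Only finitely many bundles meet both sides: for such a bundle, the finite set $V(P)\cap V(Q)$ meets some $V_d$ or contains all attachments. By Lemma 3.2 we may therefore assume that no unit and no given region is cut. Apply the induction hypothesis to $P$ and $Q$. ∎

**Corollary 3.6.** *Let $X$ be a finite disjoint union of regions, and $u:=\lambda(X)$. Suppose that no union of two or more of them is a region with boundary of size at most $u$. Then there are at most $F(u)$ of them, and each has boundary of size at most $u$. If $X$ is connected and there are at least two, each has boundary of size less than $u$.*

## 4. Tree decompositions and transductions

We start with a local version of the theorem in [1] that transductions preserve the tree underlying a decomposition.

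**Proposition 4.1.** *For every transduction $\tau$ there is a function $h$ such that, if $\mathfrak B_{\rm in}\in\tau(\mathfrak A_{\rm in})$ and $(U_t)_{t\in T}$ is a tree decomposition of $\mathfrak A$, then $\mathfrak B$ has a tree decomposition $(U'_t)_{t\in T}$ with $|U'_t|\leq h(|U_t|)$.*

*Proof.* Place each element and each tuple of $\mathfrak A$ at a vertex of $T$ whose bag contains it. Every element of $\mathfrak B_{\rm in}$ is a copy of one of these, its *origin*, and inherits its place. Put $b$ into $U'_t$ if $t$ is the place of $b$, or lies on the path from there to the place of a tuple containing $b$. This is a tree decomposition.

Fix $t$, and let $Z$ consist of $U_t$ and the tuples over $U_t$. The other elements of $\mathfrak A_{\rm in}$ fall into *branches*, according to the component of $T-t$ in which they are placed. No relation $\mathrm{in}_i$ joins two branches. We colour each branch by the parameters and by its incidences with the elements of $Z$.

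Let $b\in U'_t$ have its origin in a branch. Then $b$ is the $i$-th component of a tuple $e$ whose origin is outside this branch. The *type* of $b$ consists of $i$, the copy containing $b$, and the theory of the branch with the origin of $b$ distinguished, up to a quantifier rank depending on $\tau$.

Suppose that $b'$ has the same type and that its branch does not contain the origin of $e$. By the composition theorem for disjoint unions [16], $b'$ is also the $i$-th component of $e$, so $b'=b$. Thus a type occurs at most once in each branch and in at most two branches. Both $|Z|$ and the number of types are bounded in terms of $|U_t|$. ∎

The rest of this section constructs a definable decomposition of $G$. Its first stage serves only to make all later choices finite.

**Definition 4.2.** If $c$ is a top and $E_c$ is not a unit, then $E_c$ is a *piece* of generation $0$. For each piece $X$ we choose a finite partition into at least two regions, its *base regions*.

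- If $X$ is not well-linked, we call it *irregular* and use as few regions as possible.
- Otherwise we choose finitely many units of $X$ as base regions and partition the rest by Lemma 3.5. The chosen units include the first unit of $X$ in a fixed enumeration, a unit attached to each vertex of $\partial X$, and all units of $X$ in the connector of the parent piece.

Let $B(X)$ be the set of vertices outside $\partial X$ that lie on the boundary of a base region. It is finite and nonempty. The *connector* of $X$ is a finite tree of incidences between units of $X$ and vertices outside $\partial X$. We require it to contain $B(X)$ and, if $X$ has a parent $X^-$, a unit attached to a vertex of $B(X^-)$. It exists because $X$ and $X^-$ are connected.

The base regions that are not units are the pieces of the next generation.

Only pieces of generation $0$ can be irregular, and every unit of $E_c$ eventually becomes a base region.

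**Lemma 4.3.** *The pieces and their base regions are definable, and so is a linear order on the base regions of each piece.*

*Proof.* No unit of the connector of $X$ lies in a piece two generations below $X$. Hence connectors whose generations agree modulo $3$ are disjoint. For each residue we mark the connectors, the sets $B(X)$, and one incidence leading from each connector to $B(X^-)$. This defines the sets $B(X)$ and the parent relation between them.

Let $Z$ be the union of $N(c)$ and the sets $B(X')$ for the proper ancestors $X'$ of $X$. Then $X$ is the $Z$-component of $E_c$ containing the units attached to $B(X)$. Its base regions are its $(Z\cup B(X))$-components. To order these, represent each one that is not a unit by the least unit among its own base regions. ∎

We now refine each piece.

**Definition 4.4.** Every piece $X_0$ is a *step*. If it is irregular, its *parts* are its base regions. Otherwise we define further steps and their parts recursively. All regions below are unions of base regions of $X_0$.

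Let $X$ be a step and $s:=\lambda(X)$. Call $Y\subseteq X$ *light* if $\partial X$ is not linked to $V(Y)$ in $X$. We choose:

1. a partition of $X$ into regions, the *atoms*, each of which is light or a base region, such that no union of two or more atoms is a light region;
2. an inclusion-minimal union $K$ of atoms that has exactly one $\partial X$-component, is not light, and, if $X\neq X_0$ is a part of the step $X^-$, has a vertex in $\partial X\setminus\partial X^-$;
3. a partition of $X\setminus K$ into regions, the *outer parts*, each a union of atoms, such that no union of two or more of them is a region.

The *parts* of $X$ are the outer parts and the atoms in $K$. A part that is not a base region is an *inner step*, and we treat it in the same way.

The two partitions are found by merging regions as long as possible, and $X$ itself is a candidate for $K$. There are at least two parts, since $X$ is not an atom.

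A partition into regions is determined by the union of their boundaries, which is a subset of the finite ordered set $\partial X_0\cup B(X_0)$. Similarly, $K$ is determined by a set of base regions. We always take the lexicographically least choice. The parts of $X$ are then definable from $X$ and $X^-$.

**Lemma 4.5.** *(a) If $Z$ is a union of atoms with $\lambda(Z)<s$, then Corollary 3.6 applies to these atoms.*

*(b) A light union of atoms consists of at most $F(s)$ atoms, each with boundary of size less than $s$.*

*(c) $K=K'\sqcup Y^*$, where $Y^*$ is an atom and $K'$ is light or empty.*

*Proof.* (a) Every subset of $X$ with boundary smaller than $s$ is light.

(b) By Lemmas 3.1(b) and 3.2, the set is contained in some $Z$ as in (a).

(c) If $K$ has several atoms, we can remove one while keeping a single $\partial X$-component and the required vertex. By minimality, the remainder is light. ∎

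Let the inner step $Y$ be a part of $X$. We call $L:=X\setminus Y$ its *layer*. A vertex is *fresh* if it lies in $\partial Y\setminus\partial X$, *exiting* if it lies in $\partial X\setminus\partial Y$, and *idle* if it lies in $\partial X\setminus V(L)$. We write $\mathrm{fr}(Y)$, $\mathrm{ex}(Y)$, and $\mathrm{id}(Y)$ for the numbers of such vertices.

**Lemma 4.6.** *(a) $\mathrm{id}(Y)\leq\mathrm{fr}(Y)$.*

*(b) $K\subseteq L$ or $\mathrm{fr}(Y)<\mathrm{ex}(Y)$.*

*(c) $L$ has exactly one $(\partial X\cap\partial Y)$-component.*

*Proof.* We have
$$\lambda(L)=s-\mathrm{id}(Y)+\mathrm{fr}(Y),\qquad \lambda(Y)=s-\mathrm{ex}(Y)+\mathrm{fr}(Y).$$
If $Y$ is an outer part, then $K\subseteq L$, so $\lambda(L)\geq s$. Otherwise $Y$ is a light atom. Then $\lambda(Y)<s$, and $\lambda(L)\geq s$ because $X$ is well-linked. This proves (a) and (b).

For (c), let $C$ be such a component. It is a union of parts. Suppose that $V(C)$ contains $a$ exiting and $z$ fresh vertices. These lie in no other component, and $z\geq1$ since $X$ is connected. We have
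$$\lambda(Y\cup C)\leq\lambda(Y)+a-z,\qquad \lambda(X\setminus C)=s-a+z.$$

Assume that $Y$ is an atom in $K$, or that $Y$ is an outer part and $C\cap K=\emptyset$. We claim that $z<a$. Otherwise the $\partial(Y\cup C)$-component of $Y\cup C$ containing $Y$ is a connected union of at least two parts, with boundary of size at most $\lambda(Y)$. This contradicts Corollary 3.6, applied to atoms in the first case and to outer parts in the second. Hence $\lambda(X\setminus C)<s$.

In the second case this is impossible, since $X\setminus C$ contains $K$. So every component meets $K$, and there is only one.

In the first case well-linkedness gives $\lambda(C)\geq s$, that is, $z\geq|\partial X\setminus V(C)|$. A second component with $a'$ exiting vertices would give $a>z\geq a'$ and, by symmetry, $a'>a$. ∎

A definable rule cannot in general be iterated in MSO. Here it can, because one whole branch of the recursion can be guessed with four sets.

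**Proposition 4.7.** *The steps are definable.*

*Proof.* Let $X_0\supset X_1\supset\dots\supset X_n$ be a piece followed by a chain of inner steps, each a part of the preceding one. Set $L_i:=X_i\setminus X_{i+1}$. We claim that, for $0<i<n$, there is a vertex that is

(i) fresh for $X_i$ and lies in $V(L_i)$, or

(ii) exiting for $X_{i+1}$ and lies in $V(L_{i-1})$.

Suppose that (i) fails. Then all fresh vertices of $X_i$ are idle for $X_{i+1}$, and $L_i$ does not contain the set $K$ chosen for $X_i$. Lemma 4.6 gives
$$\mathrm{ex}(X_{i+1})>\mathrm{fr}(X_{i+1})\geq\mathrm{id}(X_{i+1})\geq\mathrm{fr}(X_i)\geq\mathrm{id}(X_i).$$
So some exiting vertex of $X_{i+1}$ is not idle for $X_i$, which is (ii).

Consider the incidences $(e,v)$ with $e\subseteq L_i$ for some $i$. Put such an incidence into $H^+$ if $v\notin\partial X_i$, and into $H^-$ if $v\in\partial X_i\setminus\partial X_{i+1}$. For fixed $v$, all incidences in $H^+$ belong to the first layer touching $v$. All those in $H^-$ belong to the unique layer at which $v$ exits. Join two units if they have incidences at the same vertex that are both in $H^+$ or both in $H^-$. By Lemma 4.6(c), the resulting components are exactly the layers.

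In case (i), put one incidence of $L_i$ at the given vertex into a set $M^+$. In case (ii), put one incidence of $L_{i-1}$ at the given vertex into a set $M^-$. In each case the other layer is identified by the incidences in $H^+$, respectively $H^-$, at that vertex. Thus the four sets define the layers and their order.

The formula for a step $Y$ of $X_0$ asserts that four such sets describe an ordered partition of $X_0\setminus Y$ into unions of base regions. It further asserts that, for the sets $X_i$ obtained by removing initial segments of this partition, each $X_{i+1}$ is an inner step produced from $X_i$ and $X_{i-1}$ by Definition 4.4. Every step satisfies the formula. By induction on $i$, nothing else does. ∎

The *nodes* of $G$ are all steps and all units. Under inclusion they form a definable tree with root $E$. The children of a step are its parts, the children of a bundle are its sets $E_d$, and the leaves are the single edges.

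The *cells* of a step are the pairs $(Y,v)$ where $Y$ is a part and $v\in\partial Y$. We order them first by the least base region of $Y$ and then by $v$. The cells of a unit are its incidences, ordered by their vertices. Cells of different nodes count as different, and $n(X)$ is the number of cells of $X$.

**Lemma 4.8.** *The cells are named.*

*Proof.* Incidences are named, so consider a cell $(Y,v)$ of a step $X$. If $Y$ is a unit, use the incidence $(Y,v)$. If $Y$ is a piece, use the incidence of $v$ with the least unit among the base regions of $Y$ attached to $v$.

Let $Y$ be an inner step, and suppose that $v$ is not idle. Then $v$ lies in at least two parts of $X$. For each of them take its least base region containing $v$, and order these parts accordingly. If $Y$ is not the first, and $Y_0$ is its chosen base region, use a copy of the name of $(Y_0,v)$. This is injective, since $Y$ is the largest step of the piece in which $Y_0$ is the least base region containing $v$. If $Y$ is the first, use a further copy of the name given to $v$ in the second part.

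Finally, by Lemma 4.6(a), the $i$-th idle vertex can use a copy of the name of the $i$-th fresh vertex. This correspondence is definable because $\partial Y$ is ordered and well-connected. ∎

**Lemma 4.9.** *There is an unbounded function $\gamma$, independent of $G$, with $1\leq\gamma(n)\leq n$ for $n\geq1$, such that every node $X$ has a well-connected set $S(X)$ with the following properties.*

*(a) $\partial X$ is linked to $S(X)$.*

*(b) If $X$ is a step and $\mathcal Y$ is a set of parts with $n\geq1$ cells in total, then some $\gamma(n)$ vertices of $\bigcup_{Y\in\mathcal Y}\partial Y$ are linked to $S(X)$.*

*Proof.* For a unit, take its set of attachments. For an irregular piece $E_c$, take $N(c)$, which is well-connected through the large family of $c$.

For any other step, use the notation of Lemma 4.5. Take $S:=\partial Y^*$ if $\lambda(Y^*)>s$, and $S:=\partial X$ otherwise. In the first case $Y^*$ is not light. This gives (a).

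For (b), let a set $Z$ of size $u$ separate $\bigcup_{Y\in\mathcal Y}\partial Y$ from $S$ in $G$. As $G$ is connected, $u\geq1$. By Menger's theorem it suffices to bound $n$ in terms of $u$.

Let $D$ be the union of the components of $G-Z$ that meet $S$, and let $P$ consist of the edges of $X$ with no end in $D$. No vertex of $S$ lies in $V(Y)\setminus\partial Y$ for a part $Y$, so $P$ contains every member of $\mathcal Y$. We have $\partial P\subseteq Z\cup(\partial X\setminus D)$, and (a) gives $|\partial X\setminus D|\leq u$. Hence $\lambda(P)\leq2u$.

If $X$ is irregular, Lemma 3.2 lets us assume that $P$ is a union of parts, and Corollary 3.6 bounds $n$.

Otherwise set $m:=|S|$. The atoms of $K'$ have at most $sF(s)$ cells, and $\lambda(X\setminus K)\leq2m+mF(m)$. By Corollary 3.6, $n(X)$ is bounded in terms of $m$. We may therefore assume that $m>2u$.

If $\lambda(Y^*)>s$, then $Y^*\notin\mathcal Y$, since otherwise $S\subseteq Z$. In this case remove $Y^*$ from $P$. This adds only vertices of $Z$ to its boundary. In either case, use Lemma 3.2 to make $P$ a union of parts. If $2u<s$, Lemma 4.5(a) bounds $n$. If not, then $s\leq2u<m$, so $Y^*$ was removed. Hence $P\setminus K'$ is a union of outer parts with boundary of size at most $2u+2uF(2u)$, and Corollary 3.6 bounds $n$. ∎

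As a first consequence, the theorem of [5] holds for countable graphs, and with one transduction for all widths.

**Theorem 4.10.** *There are one transduction and one function $h$ with the following property. For every connected countable graph $G$, some output of the transduction on $G_{\rm in}$ is a tree decomposition of $G$ with finite bags. If $G$ has finite tree-width $k$, its width is at most $h(k)$.*

*Proof.* We may assume that $G$ has an edge. Take the tree of nodes, and let the bag of $X$ consist of the vertices of its cells. This is definable, and each node is named by its first cell. Every edge is a node.

Let $v$ lie in the bag of $X$. If $v\in\partial X$, it also lies in the bag of the parent. Otherwise $X$ is the least node containing all edges at $v$. So the bags containing $v$ form a connected set.

If $G$ has tree-width $k$, every finite set has a balanced separator of size at most $k+1$. Hence well-connected sets have size at most $4(k+1)$. Lemma 4.9 now bounds $n(X)$. ∎

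## 5. Weighted trees and embeddings

A step can have many children. We replace it by a tree of bounded degree, which need not be definable.

**Definition 5.1.** Number the cells of a step $X$ by $0,1,\dots$ in their order. For each dyadic interval $[i2^j,(i+1)2^j)$, take the set of parts all of whose cells lie in it. Those sets with at least two members are the *blocks* of $X$. We obtain $T(G)$ from the tree of nodes by inserting the blocks, ordered by inclusion, between each step and its parts.

The edge above a node $Y$ has weight $\lambda(Y)$. The edge above a block $I$ has weight $\sum_{Y\in I}\lambda(Y)$. The weight of a vertex is the largest weight of an incident edge, or $0$ if there is none.

An *$f$-decomposition* over $T(G)$ is a tree decomposition in which the bag of each vertex of weight $w$, and the adhesion set of each edge of weight $w$, have size at most $f(w)$.

Every block has two or three children, because at most one part straddles the midpoint of a dyadic interval. All edge weights are positive. Giving a block $I$ the bag $\bigcup_{Y\in I}\partial Y$ extends the decomposition of Theorem 4.10 to an $f$-decomposition of $G$ over $T(G)$, with $f(w)=w+2$.

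An *embedding* between edge-weighted trees is an injective map that preserves infima. It sends the edges to internally disjoint paths. The *load* $\ell(e)$ of a target edge $e$ is the weight of the source edge whose path contains $e$, or $0$ if there is none. We write $\ell(x)$ for the load of the edge above $x$. A *gap embedding* is one in which no load exceeds the weight of its edge. Embeddings between trees of the form $T(G)$ are always required to send nodes to nodes.

An embedding *transfers* a tree decomposition to the target. The image of a vertex receives its bag, the inner vertices of the path of an edge receive its adhesion set, and all other bags are empty. A gap embedding thus transfers $f$-decompositions to $f$-decompositions.

**Lemma 5.2.** *For every embedding $T(G')\to T(G)$ and every block $I$ of $T(G)$, we have $\sum_{Y\in I}\ell(Y)\leq\ell(I)$.*

*Proof.* If $I$ is not an image, at most one path passes through it. Otherwise it is the image of a block, whose upper edge has the total weight of its lower edges. In both cases the loads of the children of $I$ sum to $\ell(I)$. Use induction. ∎

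Kříž proved the following theorem, in fact for ordinal weights, first for finite trees [9] and then for infinite ones [10].

**Theorem 5.3 (Kříž).** *Let $T_0,T_1,\dots$ be countable rooted trees whose edges are weighted by natural numbers. Then there is a gap embedding $T_i\to T_j$ for some $i<j$.*

**Corollary 5.4.** *Let $\mathcal T_0,\mathcal T_1,\dots$ be classes of trees of the form $T(G)$, with arbitrary edge weights. There are $i<j$ such that every member of $\mathcal T_i$ has a gap embedding into a member of $\mathcal T_j$.*

*Proof.* Otherwise choose a counterexample $T_{ij}\in\mathcal T_i$ for all $i<j$. Attach four new leaves to each of its nodes. Let $R_i$ consist of a new root with all the resulting trees, for $j>i$, below it. All new edges get weight $0$.

Theorem 5.3 gives a gap embedding $R_i\to R_j$ with $i<j$. It maps the extended $T_{ij}$ into a single extended $T_{jl}$. Only nodes have more than three children, so it sends nodes to nodes. It therefore restricts to a gap embedding $T_{ij}\to T_{jl}$, a contradiction. ∎

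The next lemma says that, above a fixed threshold, a class always contains far more room than its members need.

**Lemma 5.5.** *For every class $\mathcal K$ of graphs and every unbounded function $g$, there is $k\geq1$ with the following property. For each $G'\in\mathcal K$ there are $G\in\mathcal K$ and an embedding $T(G')\to T(G)$ in which every edge of weight $w$ has load at most $\max\{k,g(w)\}$.*

*Proof.* We may assume that $g(0)=0$ and $g(n)<n$ for $n>0$. Let $\mathcal T_i$ consist of the trees $T(G)$, for $G\in\mathcal K$, with the iterate $g^{2i}$ applied to all weights. Take $i<j$ from Corollary 5.4, and choose $k$ with $g^{2i}(k)>0$.

Suppose that a source edge of original weight $\ell$ passes through an edge of original weight $w$. Then
$$g^{2i}(\ell)\leq g^{2j}(w)\leq g\bigl(g^{2i}(g(w))\bigr).$$
If $\ell>k$, the left side is positive. Hence $g^{2i}(\ell)<g^{2i}(g(w))$, and so $\ell<g(w)$. ∎

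## 6. The transduction hierarchy

**Definition 6.1.** Let $\mathcal W$ be a class of pairs $(T,w)$, where $T$ is a tree and $w\colon T\to\mathbb N$. A class $\mathcal C$ has *bounded $\mathcal W$-width* if there is a function $f$ such that every member of $\mathcal C$ has a tree decomposition $(U_t)_{t\in T}$ with $|U_t|\leq f(w(t))$, for some $(T,w)\in\mathcal W$.

Constant weights on all trees, on paths, and on trees of height $n$ give the three notions of bounded width used in [1]. We can now state our main results.

**Theorem 6.2.** *Let $\mathcal K$ be a class of countable structures.*

*(a) There is a class $\mathcal W_{\mathcal K}$ such that $\mathcal C\sqsubseteq_{\rm in}\mathcal K$ if and only if $\mathcal C$ has bounded $\mathcal W_{\mathcal K}$-width.*

*(b) $\mathcal C\sqsubseteq_{\rm in}\mathcal K$ if and only if $\mathcal C$ has bounded $\mathcal W$-width for every $\mathcal W$ for which $\mathcal K$ does.*

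**Theorem 6.3.** *The transduction hierarchy for countable structures has the following properties.*

*(a) For all classes $\mathcal K_0,\mathcal K_1,\dots$ there are $i<j$ with $\mathcal K_i\sqsubseteq_{\rm in}\mathcal K_j$.*

*(b) There are exactly $\aleph_1$ levels.*

*(c) There are antichains of every finite size.*

Part (a) implies that every property of classes preserved by transductions has a finite set of obstructions.

**Corollary 6.4.** *Let $\Phi$ be a property of classes that is closed downwards under $\sqsubseteq_{\rm in}$. There are finitely many classes $\mathcal O_1,\dots,\mathcal O_m$ such that $\mathcal C$ satisfies $\Phi$ if and only if $\mathcal O_i\not\sqsubseteq_{\rm in}\mathcal C$ for all $i$.*

## 7. Characterisation of the levels

The main point is that every structure with a decomposition of the right shape can be produced by a transduction.

**Proposition 7.1.** *For every class $\mathcal K$ of graphs, every signature $\Sigma$, and every function $f$, there is a transduction $\tau$ with the following property. If a $\Sigma$-structure $\mathfrak A$ has an $f$-decomposition over $T(G')$ for some $G'\in\mathcal K$, then $\mathfrak A_{\rm in}\in\tau(\mathcal K_{\rm in})$.*

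*Proof.* On a finite linear order with addition, MSO defines divisibility, then $a^2+a=\operatorname{lcm}(a,a+1)$, and hence multiplication and a coding of tuples. Fix a function $\beta$ with $\beta(m)\geq m$ such that an order of length at least $\beta(m)$ codes in this way all pairs over $[m]$ and all tuples over $[m]$ of the arities in $\Sigma$.

We may assume that $f\geq1$. Set $f_1(d):=(3d+2)f(d)$. Choose an unbounded function $g$ that grows so slowly that
$$1\leq d\leq3g(2n)\quad\text{implies}\quad\beta(f_1(d))\leq\gamma(\lceil n/d\rceil).\tag{1}$$
Take $k$ from Lemma 5.5 and set $m_0:=f_1(3k)$. The transduction will depend only on $\Sigma$ and $m_0$.

Given $\mathfrak A$ and $G'$, take the embedding $T(G')\to T(G)$ from Lemma 5.5 and transfer the decomposition. We keep only the subtree spanned by the image, and call its vertices *used*.

*Used parts are sparse.* Let $J$ be an interval of consecutive parts of a step, with $n$ cells. Then
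$$\sum_{Y\in J}\ell(Y)\leq3\max\{k,g(2n)\}.\tag{2}$$
Indeed, the cells of $J$ lie in two adjacent dyadic intervals of length less than $2n$. The parts inside either interval, if there are any, form a block or a single part, whose upper edge has weight less than $2n$. At most one further part of $J$ straddles their border. So (2) follows from Lemma 5.2.

For a used node $X$, set $d_X:=\max\{k,g(n(X))\}$. This bounds the loads of all edges at $X$ and at its blocks. By Lemma 5.2, at most $d_X$ parts are used. The used blocks therefore contain fewer than $d_X$ images and meet the paths of at most $2d_X$ source edges. Contract $X$ together with its blocks. The resulting bag $U_X$ has size at most $(3d_X+1)f(d_X)$.

If $X$ is a child of a used bundle $X^-$, we also add the bag of $X^-$ to $U_X$. Since $n(X)\geq n(X^-)$, we now have $|U_X|\leq f_1(d_X)$ for every used node.

*Stores.* We next define a tree of *stores*. Each store $x$ has a nonempty ordered set $D_x$ of cells and a bag $U_x$.

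A used unit $X$ is a single store, with all its cells and with bag $U_X$.

For a used step $X$, cut the sequence of parts into intervals, each containing exactly one used part. If no part is used, take a single interval. These intervals are the stores. In an interval $x$ with $n$ cells, let $D_x$ consist of $\gamma(n)$ cells whose vertices are distinct and linked to $S(X)$. This is possible by Lemma 4.9.

Arrange the intervals in a binary tree. Its root is the leftmost interval with largest $|D_x|$, and the two sides are treated recursively. The root receives the bag $U_X$. Every other interval receives the union of the adhesion sets of the used parts in its subtree. Attach the root store of each used part to its interval, and the root stores of the used children of a bundle to the bundle. The result is a tree decomposition of $\mathfrak A$.

Every store satisfies
$$|U_x|\leq m_0\quad\text{or}\quad\beta(|U_x|)\leq|D_x|.\tag{3}$$
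To see this, first let $x$ be a non-root interval. Suppose that the parts in its subtree have $n$ cells and total load $d$. Then $|U_x|\leq df(d)\leq f_1(d)$. There are at most $d$ intervals in the subtree, so $|D_x|\geq\gamma(\lceil n/d\rceil)$. If $d\leq3k$, the first alternative holds. Otherwise (2) and (1) give the second. For the root store of a node $X$, use the same argument with $n=n(X)$ and $d=d_X$.

*Comparing numbers.* Write $A\rightsquigarrow B$ if there are sets $A=A_0,A_1,\dots,A_6=B$, each linked to the next. This relation is definable and implies $|A|\leq|B|$. We apply it to subsets of the sets $D_x$ by way of their vertices.

For stores of the same node the converse implication holds, by passing through the well-connected set $S(X)$. Hence we can compare their sizes and define addition on each $D_x$. Once parameters mark the used nodes, the intervals, and the sets $D_x$, the tree of stores is definable. Indeed, an interval $x$ is an ancestor of an interval $y$ of the same step if and only if $x$ is the leftmost one with largest $|D_x|$ among those from $x$ to $y$.

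Now let $x$ be the parent of $y$, with an adhesion set of size $l>m_0$. By (3), both $D_x$ and $D_y$ have at least $l$ cells. We claim that, for $i\leq l$, their first $i$ cells are related by $\rightsquigarrow$ in both directions.

It remains to consider the case where $x$ belongs to a node $X$ and $y$ to a child $Y$ of $X$. Then $l$ vertices of $\partial Y$ are linked to $S(X)$. If $X$ is a bundle, this holds since $\partial Y=S(X)$. If $X$ is a step, then $l\leq f(\ell(Y))$. Thus $k<\ell(Y)\leq g(\lambda(Y))$, and (1) gives $l\leq\gamma(\lambda(Y))$, so Lemma 4.9(b) applies. We obtain the six linkages by passing through $i$-element subsets of
$$D_x,\ S(X),\ S(X),\ \partial Y,\ S(Y),\ S(Y),\ D_y.$$

*Coding the structure.* Represent numbers at a store $x$ by the lexicographically ordered set $D_x\times[\beta(m_0)]$. These objects are named by Lemma 4.8, and addition on them is definable. By (3), there are at least $\beta(|U_x|)$ of them. For adjacent stores with an adhesion set of size $l$, equality of numbers below $l$ is definable. For $l>m_0$ this is the claim above. For $l\leq m_0$ only the first cells are involved.

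Number the elements of each bag. By parameters, mark at each store the codes of the tuples in each relation induced on its bag.

For a store $y$ with parent $x$, enumerate the adhesion set as $a_0,\dots,a_{l-1}$. Mark at $y$ the code of each pair consisting of $j$ and the number of $a_j$ in $U_y$. If $x$ is a bundle, the adhesion set is $U_x$, and we use its numbering as the enumeration. Otherwise $x$ has at most three children, and we mark the corresponding pairs at $x$ with a separate parameter for each child.

It is now definable whether two numbers at adjacent stores denote the same element of $\mathfrak A$. By transitive closure, the same holds for arbitrary stores. Choose one occurrence of each element and each tuple by a further parameter. These occurrences carry a definable copy of $\mathfrak A_{\rm in}$. ∎

*Proof of Theorem 6.2.* By Proposition 4.1, bounded $\mathcal W$-width is closed downwards under $\sqsubseteq_{\rm in}$. So by Lemma 2.1 we may assume that $\mathcal K$ is a class of graphs.

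Let $\mathcal W_{\mathcal K}$ consist of the trees $T(G)$, for $G\in\mathcal K$, with each edge subdivided by a vertex carrying its weight. A class has bounded $\mathcal W_{\mathcal K}$-width if and only if, for some $f$, all its members have $f$-decompositions over such trees $T(G)$. To see this, insert the adhesion sets as bags, or merge each subdividing bag into the one below it.

In particular, $\mathcal K$ has bounded $\mathcal W_{\mathcal K}$-width, and so does every class below it. The converse is Proposition 7.1. This proves (a). For the remaining implication of (b), take $\mathcal W=\mathcal W_{\mathcal K}$. ∎

## 8. The shape of the hierarchy

We again assume that the classes in question consist of graphs. If every tree $T(G)$ with $G\in\mathcal C$ has a gap embedding into some $T(H)$ with $H\in\mathcal K$, then we can transfer the decompositions. Proposition 7.1 then gives $\mathcal C\sqsubseteq_{\rm in}\mathcal K$.

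*Proof of Theorem 6.3.* (a) follows from this observation and Corollary 5.4.

(b) By the same observation, the level of $\mathcal K$ is determined by the downward closure of its trees under gap embeddings. By Corollary 5.4, these embeddings form a well-quasi-order. So each downward closed set is determined by finitely many equivalence classes of excluded trees.

Code the trees by reals. Embeddability is a $\mathbf\Sigma^1_1$ relation, so its strict part is $\mathbf\Sigma^1_2$. The trees $T(G)$ lie in the Borel set of weighted trees in which every vertex that is not a node has two or three children, and the proof of Corollary 5.4 applies to this whole set. Hence the strict part is well-founded there. By the Kunen–Martin theorem, a well-founded $\mathbf\Sigma^1_2$ relation has rank less than $\omega_2$ [11, Section 2G]. The equivalence classes of a given rank form an antichain, which is finite. There are therefore at most $\aleph_1$ equivalence classes of trees, and at most $\aleph_1$ levels.

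For the lower bound we use a version of Schmidt's rank [15]. Let $\rho(\mathfrak A)$ be the least ordinal rank of a well-founded tree underlying a tree decomposition of $\mathfrak A$, or $\infty$ if there is none. By Proposition 4.1, transductions do not increase $\rho$.

For $\alpha<\omega_1$, let $A_\alpha$ be the tree whose root is joined to the roots of infinitely many copies of each $A_\delta$ with $\delta<\alpha$. Clearly $\rho(A_\alpha)\leq\alpha$. In any tree decomposition of $A_\alpha$, some copy of each $A_\delta$ avoids the finite root bag. Being connected, it occurs only below one child of the root. By induction, $\rho(A_\alpha)=\alpha$. So the classes $\{A_\alpha\}$ are pairwise inequivalent.

(c) For $i\geq1$, let $B_i$ be the disjoint union of $A_i$ and all finite grids. It has infinite tree-width, and $\rho(B_i)=i$. Set
$$\mathcal C_i:=\{B_i,\ A_{2n+1-i}\},\qquad1\leq i\leq n.$$
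Suppose that $\mathcal C_i\sqsubseteq_{\rm in}\mathcal C_j$. By Proposition 4.1, $B_i$ cannot be produced from a tree. It is thus produced from $B_j$, which gives $i\leq j$. The tree $A_{2n+1-i}$ has rank greater than $n$. It is thus produced from $A_{2n+1-j}$, which gives $j\leq i$. Hence these $n$ classes form an antichain. ∎

## 9. Prospects and conclusion

For countable incidence structures, as for finite ones, transductions and tree decompositions induce the same hierarchy. Linearity is lost, but a well-quasi-order remains.

Proposition 4.1 is the only place where we limit the power of the logic. Its proof also works with counting predicates, so adding these does not change the hierarchy. Theorem 4.10 does not depend on Kříž's theorem. For classes of bounded tree-width, neither do Theorems 6.2 and 6.3(a). In that case the weights are bounded, Lemma 5.5 is trivial, and Nash-Williams's theorem [12] on unweighted trees suffices.

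Three questions remain.

(i) We have not given an explicit list of the levels. Is there a natural system of notations for them?

(ii) What happens for uncountable structures? They need not have tree decompositions with finite bags, so the construction of Section 4 does not apply.

(iii) Is the hierarchy still a well-quasi-order when countable structures are compared directly, without passing to incidence structures? Dense linear orders then enter the picture, and trees of height at most $\omega$ may no longer be the right tool.
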